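\documentclass[reqno,a4paper,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumitem}
\usepackage[T1]{fontenc}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dif}{\,\mathrm{d}}
\newcommand{\im}{\mathrm{i}}
\newcommand{\wt}[1]{\langle #1\rangle}

\begin{document}

\title[Critical Balian--Low exponents in every dimension]{Critical Balian--Low exponents for exact \\ $(C_q)$-systems in every dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the time--frequency localisation of generators of exact Gabor $(C_q)$-systems on the integer lattice. On the line, Nitzan and Olsen found a curve that separates the possible pairs of moment orders from the impossible ones. We show that every point of this curve is impossible, and we extend the theorem, critical case included, to $L^2(\R^d)$. The answer depends on the dimension: a generator can have finite moments of order $r$ in both time and frequency if and only if $r<\min\{4,\,2d+2-4d/q\}$. For different orders $r\le s$ we obtain a necessary condition, which is also sufficient when $d=1$ or $1/r+5/s\ge1$. Some restriction of this kind is shown to be unavoidable.
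\end{abstract}

\maketitle

\section{Introduction}

For $g\in L^2(\R^d)$, consider the Gabor system
\[
G(g)=\{e^{2\pi\im m\cdot t}g(t-n)\}_{m,n\in\Z^d}.
\]
Theorems of Balian--Low type say that good approximation properties of $G(g)$ limit the orders $r,s$ for which
\begin{equation}\label{moments}
\int_{\R^d}|\xi|^r|\hat g(\xi)|^2\dif\xi<\infty
\qquad\text{and}\qquad
\int_{\R^d}|t|^s|g(t)|^2\dif t<\infty .
\end{equation}
By symmetry we take $0<r\le s\le\infty$, with $r$ finite. When $s=\infty$, the second condition means that $g$ has compact support.

The approximation properties we consider come from \cite{NOl}. For $2\le q\le\infty$, a system $\{f_n\}$ in a Hilbert space is a \emph{$(C_q)$-system} if every $f$ is a limit of finite sums $\sum a_nf_n$ with $\|(a_n)\|_{\ell^q}\le C\|f\|$. It is \emph{exact} if it is complete and minimal. The exact Bessel $(C_2)$-systems are the Riesz bases, and every exact system $G(g)$ is a $(C_\infty)$-system.

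\subsection{Balian--Low type theorems on the line}
Let $d=1$. If $1/r+1/s\le1$, no generator of a Riesz basis satisfies \eqref{moments}, and this is sharp; see \cite{BCGP,Ga} and the references there. For exact systems, Daubechies and Janssen \cite{DJ} (for $r=s$) and Heil and Powell \cite{HP} proved that
\begin{equation}\label{HP}
G(g)\text{ exact in }L^2(\R)\text{ and \eqref{moments}}\quad\Longrightarrow\quad \frac3r+\frac1s>1 .
\end{equation}

Nitzan and Olsen \cite{NO} connected these two results. For $q>2$, let $\Gamma_q$ be the broken line in the sector $0\le v\le u$ given by
\[
\frac{3q-2}{q+2}\,u+v=1\quad(u+3v\le1),\qquad u+v=\frac{q}{2(q-1)}\quad(u+3v>1).
\]
Their Theorem 2 states that an exact $(C_q)$-system whose generator satisfies \eqref{moments} does not exist if $(1/r,1/s)$ is below $\Gamma_q$. If the point is above $\Gamma_q$, then such a system exists and can be taken Bessel. They left the points of $\Gamma_q$ as an open problem. Nitzan, Northington and Powell \cite{No} settled the symmetric point $r=s=4-4/q$, as well as a large portion of the non-symmetric critical cases.

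For Riesz bases, the Balian--Low theorem holds in $L^2(\R^d)$ with the same exponents as on the line; see \cite{NP,Te} for quantitative versions. We know of no earlier determination of the critical exponent for exact $(C_q)$-systems when $d\ge2$ and $2<q<\infty$.

\subsection{The main result}
We begin with the case $r=s$.

\begin{theorem}[The symmetric case]\label{sym}
Fix $d\ge1$ and $2<q\le\infty$, and put
\[
r_c=\min\Big\{4,\;2d+2-\frac{4d}{q}\Big\}.
\]
\begin{enumerate}[label=$(\alph*)$]
\item If $r=s\ge r_c$, then no generator of an exact $(C_q)$-system $G(g)$ in $L^2(\R^d)$ satisfies \eqref{moments}.
\item If $r=s<r_c$, then some $g$ satisfying \eqref{moments} generates an exact Bessel $(C_q)$-system in $L^2(\R^d)$.
\end{enumerate}
\end{theorem}

Thus the two ends of the scale, $r=2$ and $r=4$, are the same in all dimensions, but the transition between them is not. For $d\ge2$ it is complete already at $q=2d/(d-1)$.

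For the general statement we assume that $1/r+1/s<1$; the remaining case is covered by Remark \ref{tensor}. Define
\begin{equation}\label{ab}
a=\frac{2/r}{1-1/r-1/s},\qquad b=\frac{2/s}{1-1/r-1/s},\qquad \theta=\frac12-\frac1q,
\end{equation}
and
\[
b_1=\max\{b,1\},\qquad b_2=\max\{b,\tfrac12\},\qquad D=da+b_1+(d-1)b_2 .
\]
Then $a\ge b\ge0$ and $ra=2+a+b$. If $s<\infty$, then also $sb=2+a+b$. The inequalities $a>1$, $b\ge1$ and $b\ge1/2$ are equivalent to $3/r+1/s>1$, $1/r+3/s\ge1$ and $1/r+5/s\ge1$, respectively.

\begin{theorem}\label{main}
Fix $d\ge1$ and $2<q\le\infty$, and let $r\le s\le\infty$ satisfy $1/r+1/s<1$.
\begin{enumerate}[label=$(\alph*)$]
\item If $G(g)$ is an exact $(C_q)$-system in $L^2(\R^d)$ and $g$ satisfies \eqref{moments}, then
\begin{equation}\label{cond}
a>1\qquad\text{and}\qquad\theta D>1 .
\end{equation}
\item Suppose that \eqref{cond} holds, and that $d=1$ or $1/r+5/s\ge1$. Then some $g$ satisfying \eqref{moments} generates an exact Bessel $(C_q)$-system in $L^2(\R^d)$.
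\end{enumerate}
\end{theorem}

If $s\le2r$, then $1/r+5/s\ge1$ follows from $a>1$. For $r=s$ we have $a=b=2/(r-2)$, and $D=2da$ when $a>1$. This gives Theorem \ref{sym}.

For $d=1$, the inequality $\theta D>1$ reads $\theta(a+\max\{b,1\})>1$. It implies $a>1$, and it says exactly that $(1/r,1/s)$ is above $\Gamma_q$. So the problem posed in \cite{NO} has the same answer along the whole curve, including its corner.

\begin{corollary}
Let $2<q\le\infty$. There is an exact $(C_q)$-system $G(g)$ in $L^2(\R)$ with $g$ satisfying \eqref{moments} if and only if $(1/r,1/s)$ lies strictly above $\Gamma_q$.
\end{corollary}

In this corollary only the points of $\Gamma_q$ not treated in \cite{No} are new. For $d\ge2$ and $1/r+5/s<1$ we do not determine the critical curve. We do show, in Proposition \ref{fail}, that \eqref{cond} is not always sufficient there.

\subsection{The structure of the paper}
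Section \ref{reform} translates the problem into one about the sets where the Zak transform is small. In Section \ref{smooth} we expand the Zak transform at a well chosen zero, and in Section \ref{first} we deduce part $(a)$ by a test of Knapp type. The relevance of large zero sets was pointed out in \cite{No}. Indeed, $2d+2-4d/q$ is the exponent that the multiplier theorems of that paper attach to a zero set of codimension two in $\T^{2d}$.

Section \ref{blocks} constructs random surfaces with nearly optimal Fourier restriction estimates. Cantor sets with such estimates were built by {\L}aba and Wang \cite{LW}, but the topology of the Zak transform forces us to use surfaces. Our probabilistic tool is Maurey's empirical method, applied as in work on the restricted isometry property \cite{Bo,HR,RV}. In Section \ref{second} we prove part $(b)$ by building a Zak transform that vanishes on these surfaces. The strategy of designing $g$ through its Zak transform follows \cite{BCGP,NO}. Section \ref{remarks} contains concluding remarks.

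\section{A reformulation of the problem}\label{reform}

\subsection{Some notation}
We write $e(t)=e^{2\pi\im t}$ and $\T=\R/\Z$, and we use the maximum norm on $\R^n$. Points of $\R^{2d}$ are denoted by $z=(x,y)$. Deleting $x_1$ and $y_1$ gives $z'=(x',y')$. For a multi-index $\alpha=(\alpha_x,\alpha_y)$ we put $\wt\alpha=a|\alpha_x|+b|\alpha_y|$, where $|\cdot|$ is now the order. The notation $A\lesssim B$ means $A\le CB$ with $C$ independent of the scales involved.

\subsection{The Zak transform and $(C_q)$-systems}
The Zak transform
\[
Zg(x,y)=\sum_{k\in\Z^d}g(x-k)e(k\cdot y)
\]
is unitary from $L^2(\R^d)$ onto $L^2([0,1]^{2d})$. It is quasi-periodic: for $k\in\Z^d$,
\[
Zg(x+k,y)=e(k\cdot y)Zg(x,y),\qquad Zg(x,y+k)=Zg(x,y).
\]
A continuous quasi-periodic function has a zero \cite[Lemma 8.4.2]{Gr}. We abbreviate $Z=Zg$ and regard $|Z|$ as a function on $\T^{2d}$.

The following facts are in \cite[Section 2]{NO}, with proofs that do not depend on $d$. The system $G(g)$ is exact if and only if $1/|Z|\in L^2(\T^{2d})$. It is an exact $(C_q)$-system if and only if $Z\ne0$ almost everywhere and
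\begin{equation}\label{Cq}
\|\hat f\|_{\ell^q(\Z^{2d})}\le C\,\|fZ\|_{L^2([0,1]^{2d})}
\end{equation}
for all trigonometric polynomials $f$. It is a Bessel system if $Z$ is bounded.

For an exact system, convergence in $L^2(|Z|^2)$ implies convergence in $L^1$. So \eqref{Cq} extends by density to all $f\in L^2(|Z|^2)$.

\subsection{Restriction constants}
For $W\subset\T^n$ and $0\le\gamma\le1$, set $p=2/(1+\gamma)$ and
\[
N_\gamma(W)=\sup\Big\{\int_W|F|^2:\ F\text{ a trigonometric polynomial},\ \|\hat F\|_{\ell^p}\le1\Big\}.
\]
As a function of $W$, this is increasing, subadditive and translation invariant, and $|W|\le N_\gamma(W)\le1$. It decreases with $\gamma$. The Riesz--Thorin theorem gives
\begin{equation}\label{RT}
N_{t\gamma}(W)\le N_\gamma(W)^t,\qquad 0<t\le1 .
\end{equation}
By duality, $\|\hat f\|_{\ell^q}^2\le N_{2\theta}(W)\|f\|_2^2$ when $f$ vanishes off $W$.

\begin{lemma}\label{basic}
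Let $2<q<\infty$.
\begin{enumerate}[label=$(\alph*)$]
\item Suppose that $G(g)$ is an exact $(C_q)$-system. Let $P\subset\R^{2d}$ be a parallelepiped of diameter less than $1$. If $|Z|\le h$ on a set $E\subset P$ with $|E|\ge|P|/2$, then $|P|^\theta\lesssim h$.
\item Suppose that $N_{2\theta}(\{|Z|\le\delta\})\lesssim\delta^{2+\eps}$ for some $\eps>0$ and all $0<\delta\le1$. Then $G(g)$ is an exact $(C_q)$-system.
\end{enumerate}
\end{lemma}

\begin{proof}
$(a)$: Let $z_0$ be the centre of $P$. The symmetric convex body
\[
P^*=\{\zeta:|\zeta\cdot(z-z_0)|\le1/6\text{ for all }z\in P\}
\]
has volume $c_d/|P|$. By van der Corput's form of Minkowski's theorem, it contains at least $2^{-2d}|P^*|$ lattice points. At each of them $|\hat{\mathbf 1}_E|\ge|E|/2$. Hence \eqref{Cq} gives $|P|^{1-1/q}\lesssim h|P|^{1/2}$.

$(b)$: The hypothesis implies that $Z\neq0$ almost everywhere. For $k\ge0$, let $f_k$ be the restriction of $f$ to $\{2^{-k-1}<|Z|\le2^{-k}\}$. Then
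\[
\|\hat f_k\|_q\lesssim2^{-k(1+\eps/2)}\|f_k\|_2\lesssim2^{-k\eps/2}\|fZ\|_2 .
\]
Summing, and using Parseval's identity on $\{|Z|>1\}$, we get \eqref{Cq}.
\end{proof}

\section{Smoothness of the Zak transform at a zero}\label{smooth}

In this section $g$ satisfies \eqref{moments} and $a>1$. For $d\ge2$ the function $Z$ need not be continuous, so the zero has to be chosen with care.

\subsection{A dyadic decomposition}
Choose $\chi_1\in C_c^\infty(\R^d)$ and $\chi_2$ with $\hat\chi_2\in C_c^\infty((-\frac12,\frac12)^d)$, both without zeros on $[-1,2]^d$. Put $F=\chi_1(x)\chi_2(y)Z$. Then
\[
\hat F(\xi,\zeta)=\sum_{k\in\Z^d}\big(\chi_1g(\cdot-k)\big)^{\wedge}(\xi)\,\hat\chi_2(\zeta-k),
\]
and the terms have disjoint supports. Since $\sum_k\|\chi_1g(\cdot-k)\|_{H^{r/2}}^2\lesssim\|g\|^2_{H^{r/2}}$, condition \eqref{moments} gives
\[
\iint(1+|\xi|^r+|\zeta|^s)|\hat F|^2<\infty .
\]
If $s=\infty$, the term $|\zeta|^s$ is omitted, and $\hat F$ vanishes when $|\zeta|$ exceeds some constant $C_0$. If $s<\infty$, put $C_0=1$.

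For $j\ge0$, let $S_j$ be the part of $F$ with frequencies in $\{|\xi|\le C_02^{ja},\,|\zeta|\le C_02^{jb}\}$. Put $F_0=S_0$ and $F_k=S_k-S_{k-1}$. By the identities following \eqref{ab},
\begin{equation}\label{LP}
\sum_{k\ge0}2^{k(2+a+b)}\|F_k\|_2^2<\infty .
\end{equation}
In particular, $F=\sum F_k$ almost everywhere. Define
\[
B_j=\{|x|\le2^{-ja},\,|y|\le2^{-jb}\},\qquad T_j=\sum_{k>j}|F_k| .
\]
For $I\subset\{1,\dots,d\}$, let $T_j^I$ be the same sum with each $|F_k|$ replaced by its supremum over $|y_i|\le2^{-jb}$, $i\in I$. This is a function of the remaining variables.

\begin{lemma}\label{zero}
After the origin is moved to a suitable point of $[0,1]^{2d}$, there are non-negative sequences $(c_k),(\eps_j)\in\ell^2$ with the following properties.
\begin{enumerate}[label=$(\alph*)$]
\item $|\partial^\alpha F_k|\le c_k2^{k(\wt\alpha-1)}$ on $B_k$, for $|\alpha|\le2$.
\item $|S_j(0,0)|+|S_j(x,y)-S_j(0,y)|\lesssim2^{-j}\eps_j$ on $B_j$.
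\item The mean of $T_j$ over any axis-parallel box centred at the origin is $\lesssim2^{-j}\eps_j$. If $b<1$ and $\#I\le2$, the same holds for $T_j^I$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use a maximal function of Peetre type. Let
\[
n_k(z')=\max_{|\alpha|\le2}\ \sup_w\ 2^{k(1-\wt\alpha)}|\partial^\alpha F_k(w)|,
\]
where $w=(\tilde x,\tilde y)$ ranges over $|\tilde x'-x'|\le2^{-ka}$, $|\tilde y'-y'|\le2^{-kb}$, with $\tilde x_1,\tilde y_1$ unrestricted. The function $F_k$ is reproduced by convolution with an $L^1$-normalised dilate of a fixed Schwartz function to the scale of $B_k$. So the Cauchy--Schwarz inequality gives
\[
n_k(z')^2\lesssim2^{k(2+a+b)}\int_{\R^{2d}}|F_k(w)|^2\omega_k(z'-w')\dif w,
\]
where $\omega_k$ is the corresponding $L^1$-normalised dilate of $(1+|z'|)^{-2d}$. By \eqref{LP}, $\sum\|n_k\|_2^2<\infty$.

Fix $\sigma\in(1,2)$, with $\sigma>2b$ if $b<1$. Let $c_k=(\mathcal Mn_k^\sigma)^{1/\sigma}\ge n_k$, where $\mathcal M$ is the strong maximal operator on $\R^{2d-2}$. (For $d=1$ there is no variable $z'$, and $c_k=n_k$.) Since $\mathcal M$ is bounded on $L^{2/\sigma}$, we have $\sum c_k(z')^2<\infty$ for almost every $z'$. For such $z'$, the series $\sum F_k$ converges uniformly in $(x_1,y_1)$.

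By Fubini's theorem, we can fix $z'\in[0,1]^{2d-2}$ for which, in addition, the sum equals $F$ for almost every $(x_1,y_1)$. On this slice $Z$ agrees almost everywhere with a continuous quasi-periodic function, which has a zero in $[0,1]^2$. We take this zero as the origin, so that $\sum F_k(0)=0$, and we write $c_k=c_k(z')$. Then $(a)$ holds.

Put $\eps_j=\sum_k2^{-\tau|j-k|}c_k$, where $0<\tau\le\min\{1,a-1\}$. If $b<1$, we also require $\tau\le1-2b/\sigma$, which implies $\tau\le1-b$. Then $(\eps_j)\in\ell^2$, and $(b)$ follows from
\[
|S_j(0,0)|\le\sum_{k>j}2^{-k}c_k,\qquad|S_j(x,y)-S_j(0,y)|\lesssim2^{-ja}\sum_{k\le j}2^{k(a-1)}c_k .
\]

The first claim in $(c)$ holds because $|F_k(w)|\le2^{-k}n_k(w')$. This inequality persists if, on its right-hand side, the coordinates $y_i$ with $i\in I\setminus\{1\}$ are moved by at most $2^{-kb}$. Average its $\sigma$-th power over such moves, and enlarge the domain of integration to $|y_i|\le2\cdot2^{-jb}$. This costs a factor $C2^{2b(k-j)}$, and the resulting bound does not depend on $y_i$, $i\in I$. Now average over the other variables. By H\"older's inequality, the $k$-th term of $T_j^I$ has mean $\lesssim2^{-k}2^{2b(k-j)/\sigma}c_k$. Summing over $k>j$ completes the proof.
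\end{proof}

From now on the origin is the point given by Lemma \ref{zero}. Note that $|Z|$ and $|F|$ are comparable on $B_0$.

\subsection{The linear term}
When $b<1$, the function $F$ has a linear term in $y$ at the origin. Exactness forces this term to be degenerate.

\begin{lemma}\label{linear}
Let $b<1$. There is a real-linear map $A:\R^d\to\C$ such that, on $B_j$,
\begin{equation}\label{taylor}
|S_j(x,y)-Ay|\lesssim2^{-j}\eps_j+|y|^2\sum_{k\le j}c_k2^{k(2b-1)} .
\end{equation}
If $G(g)$ is exact, then $A$ has real rank at most one.
\end{lemma}

\begin{proof}
Let $A=\sum_k\nabla_yF_k(0)$. By Lemma \ref{zero}$(a)$ the series converges, and on $B_j$ its terms with $k>j$ contribute to $Ay$ at most
\[
C2^{-jb}\sum_{k>j}c_k2^{-k(1-b)}\lesssim2^{-j}\eps_j .
\]
So \eqref{taylor} follows from Lemma \ref{zero}$(b)$ and Taylor's formula for $S_j(0,\cdot)$.

Suppose that $A$ has rank two. Then its restriction $A_I$ to some coordinate plane $\R^I$, $\#I=2$, is invertible. Fix a small $\rho>0$, take $j$ large, and put $t=\rho2^{-jb}$. The sum in \eqref{taylor} is $\lesssim2^{jb}$, and $2^{-j}\eps_j\le\rho t$. By Lemma \ref{zero}$(c)$, we have $T_j^I\lesssim\rho t$ for a set of positive measure of points $(x,(y_l)_{l\notin I})$ with $|x|\le2^{-ja}$ and $|y_l|\le\rho t$.

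For these points, $F=\sum F_k$ is a continuous function of $y_I$ on the square $|y_I|\le t$, and $|F-A_Iy_I|\le C\rho t$ there. If $\rho$ is small, the map $y_I\mapsto y_I-A_I^{-1}F$ sends the square into itself. By Brouwer's theorem, $F$ has a zero in the square.

Since $a>1>b$, we have $s>4$. So almost every one of these two-dimensional slices of $F$ lies in a Sobolev space of order greater than $2$, and is therefore Lipschitz. The reciprocal of a Lipschitz function of two variables is not square integrable near a zero. By Fubini's theorem $1/|Z|\notin L^2$, so $G(g)$ is not exact.
\end{proof}

\section{Theorem \ref{main} -- First part}\label{first}

\subsection{The inequality $a>1$}
Apply the Zak transform to $g$ in the last $d-1$ variables only. This gives functions $g_{z'}\in L^2(\R)$ whose Zak transforms are the slices of $Z$ with $z'$ fixed. The partial transform is unitary, and it commutes with multiplications and with the Fourier transform in the first variable. So for almost every $z'$, the function $g_{z'}$ satisfies \eqref{moments} and $1/Zg_{z'}\in L^2([0,1]^2)$. Now \eqref{HP} gives $a>1$.

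\subsection{The inequality $\theta D>1$}
Since $D\ge a+1>2$, we may assume that $q<\infty$. Suppose that $\theta\le1/D$. As $(\eps_j)\in\ell^2$, there are arbitrarily large $j$ with $\eps_j\le j^{-1/2}$, and we consider only these. Put $h=j^{-1/2}2^{-j}$, and note that $\sum_{k\le j}c_k\lesssim j^{1/2}$.

\emph{The case $b\ge1$.} Here $D=d(a+b)>2d$. Let
\[
P=\{|x|\le2^{-ja},\ |y|\le j^{-1}2^{-jb}\},\qquad|P|\asymp j^{-d}2^{-jD}.
\]
By Lemma \ref{zero}$(a)$, $|\nabla_yS_j|\lesssim j^{1/2}2^{j(b-1)}$ on $B_j$. Hence $|S_j|\lesssim h$ on $P$, by Lemma \ref{zero}$(b)$. By Lemma \ref{zero}$(c)$ and Chebyshev's inequality, $|Z|\lesssim h$ on at least half of $P$. Lemma \ref{basic}$(a)$ gives $|P|^{1/D}\le|P|^\theta\lesssim h$, that is, $j^{-d/D}\lesssim j^{-1/2}$. This is false for large $j$.

\emph{The case $b<1$.} By Lemma \ref{linear}, the kernel of $A$ contains a hyperplane. For a suitable index $i$, we can write it as $y_i=\sum_{l\ne i}\beta_ly_l$ with $|\beta_l|\le1$. Let $P$ be defined by
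\[
|x|\le2^{-ja},\qquad|y_l|\le j^{-1/2}2^{-jb_2}\quad(l\ne i),\qquad\Big|y_i-\sum_{l\ne i}\beta_ly_l\Big|\le h .
\]
Then $|P|\asymp j^{-d/2}2^{-jD}$, and $P\subset B_j$ for large $j$. On $P$ we have $|Ay|\lesssim h$ and
\[
|y|^2\sum_{k\le j}c_k2^{k(2b-1)}\lesssim j^{-1}2^{-2jb_2}\cdot j^{1/2}2^{j(2b_2-1)}=h .
\]
So $|S_j|\lesssim h$ on $P$, by \eqref{taylor}. Moreover $T_j\le T_j^{\{i\}}$ on $P$. The latter function does not depend on $y_i$, so by Lemma \ref{zero}$(c)$ its mean over $P$ is $\lesssim h$. As before, Lemma \ref{basic}$(a)$ gives $j^{-d/(2D)}\lesssim j^{-1/2}$. This is false for large $j$, because $D>d$. \qed

\section{A family of random surfaces}\label{blocks}

We construct the surfaces by successive random perturbations. In the first three lemmas, the implied constants depend only on $n$.

\subsection{Localisation in frequency}
Write the points of $\T^n=\T^m\times\T^{n-m}$ as $(x,y)$, where $1\le m\le n$. For an integer $M\ge2$, put
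\[
I_M=[-\tfrac1{2M},\tfrac1{2M}]^m,\qquad W^+=W+(I_M\times\{0\}).
\]
Define $N_\gamma^M$ like $N_\gamma$, using only polynomials whose $x$-frequencies lie in $[0,M)^m$.

\begin{lemma}\label{local}
If $0\le\gamma_0\le\gamma\le1$, $X\subset\T^m$ and $W\subset X\times\T^{n-m}$, then
\[
N_\gamma(W)\lesssim M^{m\gamma_0}N_{\gamma_0}(X)\,N_\gamma^M(W^+).
\]
In particular, $N_\gamma(W)\lesssim N_\gamma^M(W^+)$ for every $W$.
\end{lemma}

\begin{proof}
Let $p\le p_0\le2$ correspond to $\gamma$ and $\gamma_0$. The normalised Fej\'er kernel
\[
\Phi(x)=\prod_{i=1}^m\Big(\frac{\sin\pi Mx_i}{M\sin\pi x_i}\Big)^2
\]
has integral $M^{-m}$ and spectrum in $(-M,M)^m$, and $\Phi\gtrsim1$ on $I_M$. Let $\|\hat F\|_p\le1$. Write $F=\sum_{l\in\Z^m}e(Ml\cdot x)F_l$, where $F_l$ has $x$-frequencies in $[0,M)^m$. Then $\sum\|\hat F_l\|_p^p\le1$. Put
\[
A_l(u,y)=M^m\int|F_l(u+x,y)|\Phi(x)\dif x .
\]
For fixed $(u,y)$, the polynomials $x\mapsto e(Ml\cdot x)F_l(x,y)\Phi(x-u)$ have boundedly overlapping spectra, each with at most $(3M)^m$ points. Their coefficients are bounded by $M^{-m}A_l(u,y)$. Applying the definition of $N_{\gamma_0}(X)$ to their sum, and using $p\le p_0$, we get
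\[
\int_{X\cap(u+I_M)}|F(x,y)|^2\dif x\lesssim N_{\gamma_0}(X)M^{2m/p_0-2m}\Big(\sum_lA_l(u,y)^p\Big)^{2/p}.
\]
Integrate over $(u,y)\in W^+$. The left-hand side becomes at least $M^{-m}\int_W|F|^2$. On the right, Minkowski's inequality and translation invariance give
\[
\int_{W^+}\Big(\sum_lA_l^p\Big)^{2/p}\le\Big(\sum_l\|A_l\|_{L^2(W^+)}^p\Big)^{2/p}\le N_\gamma^M(W^+).
\]
Since $2/p_0-1=\gamma_0$, the first claim follows. For the second, take $X=\T^m$ and $\gamma_0=0$.
\end{proof}

\subsection{One random perturbation}
In the next lemma $m=n$. Its proof adapts the level set arguments of \cite{Bo,HR} from random points to random sets.

\begin{lemma}\label{sample}
Let $0<\gamma<1$ and $0<v\le1/2$. Let $W\subset\T^n$ be a finite disjoint union of random sets, each of measure at most $v$. Suppose that these sets can be divided into $3^n$ families, each consisting of independent sets, and that $\mathbb P(z\in W)\le\tau\mathbf 1_\Omega(z)$ for all $z$. Then, with positive probability,
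\[
N_\gamma^M(W)\lesssim\tau N_\gamma(\Omega)+v^\gamma\log^3(M/v).
\]
\end{lemma}

\begin{proof}
Let $\|\hat F\|_p\le1$, with spectrum in $[0,M)^n$. The terms of $F$ with coefficients at most $v^{1/p}$ in modulus have total squared $L^2$ norm at most $v^{(2-p)/p}=v^\gamma$. We discard them. What remains satisfies $\|\hat F\|_1\le B:=v^{1/p-1}$, and $vB^2=v^\gamma$.

Put $\lambda_k=2^{-k}B$ for $1\le k\le K:=\lceil\log_2(1/v)\rceil$. The polynomial $F$ is a convex combination of the $4M^n$ functions $2B\,\im^le(\nu\cdot z)$, $\nu\in[0,M)^n\cap\Z^n$. Average $\lceil C4^k\log M\rceil$ independent samples from this combination. By Hoeffding's inequality, some such average $H$ is within $\lambda_k/8$ of $F$ at every point of a grid of mesh $c/M$. By Bernstein's inequality, $\|F-H\|_\infty\le\lambda_k/4$. Therefore $U=\{|H|>3\lambda_k/4\}$ satisfies
\begin{equation}\label{sandwich}
\{|F|>\lambda_k\}\subset U\subset\{|F|>\lambda_k/2\}.
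\end{equation}
The set $U$ belongs to a family $\mathcal U_k$, independent of $F$, with $\log\#\mathcal U_k\lesssim4^k\log^2M$.

Fix a set $U$, and let $Y$ be the contribution of one independent family to $|W\cap U|$. Since $e^t\le1+2t$ on $[0,1]$, we have $\mathbb Ee^{Y/v}\le e^{2\tau|\Omega\cap U|/v}$. By convexity, the same bound holds with $3^{-n}|W\cap U|$ in place of $Y$. Hence
\[
\mathbb P\big(3^{-n}|W\cap U|>2\tau|\Omega\cap U|+vt\big)\le e^{-t}.
\]
Take $t=C4^k\log^2M$, and sum over $k$ and $U\in\mathcal U_k$. By \eqref{sandwich}, with positive probability
\[
|W\cap\{|F|>\lambda_k\}|\lesssim\tau|\Omega\cap\{|F|>\lambda_k/2\}|+v4^k\log^2M
\]
for all $k$ and all $F$ as above. Multiply by $\lambda_k^2$ and sum over $k$. Since $|F|\le B$ and $\lambda_K^2\le vB^2$, we obtain
\[
\int_W|F|^2\lesssim\tau\int_\Omega|F|^2+KvB^2\log^2M .\qedhere
\]
\end{proof}

For $V\subset\T^{n-1}$ and $f:\T^{n-1}\to\R$, define the slab
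\[
S(V,f,h)=\{(w,t)\in V\times\T:\ \operatorname{dist}(t-f(w),\Z)\le h\}.
\]
Multiplying $h$ by a constant changes $N_\gamma(S(V,f,h))$ by at most a constant factor, by subadditivity and translation invariance.

Fix a non-negative $\chi\in C_c^\infty(-1,1)$ whose integer translates sum to one. Given integers $K_1,\dots,K_{n-1}\ge3$, the products $\chi_\nu(w)=\prod_i\chi(K_iw_i-\nu_i)$ define a partition of unity on $\T^{n-1}$. It is indexed by the vertices of the grid with sides $1/K_i$.

\begin{lemma}\label{step}
Let $0<\gamma<1$ and $0<2h'\le h\le1/4$, and let $V$ be closed. Let $\Lambda$ be an upper bound for $1/h'$, the numbers $K_i$, and the Lipschitz constant of $f$. Let $V'$ be the $1/\Lambda$-neighbourhood of $V$. Then there are $\omega_\nu\in[-1,1]$ such that $\tilde f=f+h\sum\omega_\nu\chi_\nu$ satisfies
\[
N_\gamma(S(V,\tilde f,h'))\lesssim\frac{h'}hN_\gamma(S(V',f,h))+\Big(\frac{h'}{K_1\cdots K_{n-1}}\Big)^\gamma\log^3\Lambda .
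\]
\end{lemma}

\begin{proof}
Let the $\omega_\nu$ be independent and uniformly distributed. The Lipschitz constant of $\tilde f$ is $\lesssim\Lambda$. So with $m=n$ and $M=\lceil C\Lambda^2\rceil$,
\[
S(V,\tilde f,h')^+\subset W:=S(V',\tilde f,2h')\subset\Omega:=S(V',f,2h).
\]
For each $w$, some $\chi_\nu(w)$ is at least $2^{1-n}$. Conditioning on the other random variables, we find that $\mathbb P(z\in W)\le2^nh'/h$.

The part of $W$ above a grid cell has measure at most $v=4h'/\prod K_i$. It depends only on the $\omega_\nu$ at the vertices of that cell. The cells can be coloured with $3^{n-1}$ colours so that cells of the same colour share no vertex. Now apply Lemma \ref{sample} and the second claim of Lemma \ref{local}.
\end{proof}

\subsection{The surfaces}
Let $d\ge2$, $a>1$ and $0<b\le a$. Put
\begin{equation}\label{gamma}
D_0=da+b_1+(d-1)b,\qquad\gamma=\frac{a+b_1}{D_0}\in\Big[\frac1d,1\Big).
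\end{equation}

\begin{lemma}\label{surface}
Let $\eps,\eta\in(0,1)$. There are numbers $\eta_j\ge0$ with $\sum_{j\ge1}\eta_j\le\eta$, and real smooth periodic functions $\varphi_j(x')$ and $\psi_j(x,y')$, with the following properties.
\begin{enumerate}[label=$(\alph*)$]
\item For all $\alpha$, with $C_\alpha$ independent of $j$ and $\eta$,
\[
|\partial^\alpha\varphi_j|\le C_\alpha\eta_j2^{j(\wt\alpha-a)},\qquad|\partial^\alpha\psi_j|\le C_\alpha\eta_j2^{j(\wt\alpha-b_1)}.
\]
\item With $\varphi=\sum\varphi_j$ and $\psi=\sum\psi_j$, the sets
\[
\Sigma(\delta)=\{z\in\T^{2d}:\ |x_1-\varphi(x')|\le\delta^a,\ |y_1-\psi(x,y')|\le\delta^{b_1}\}
\]
satisfy $N_\gamma(\Sigma(\delta))\lesssim\delta^{a+b_1-\eps}$ for $0<\delta\le1$.
\end{enumerate}
\end{lemma}

\begin{proof}
It suffices to prove $(b)$ with $C\eps$ in place of $\eps$. Here and below, constants in exponents depend only on $a$, $b$ and $d$.

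We use the scales $\delta_k=2^{-j_k}$, where $j_{k+1}=\lceil(1+\eps)j_k\rceil$ and the integer $j_1$ is large. Then $\sum1/j_k$ is as small as we wish, and $j_1+\dots+j_k\le2j_k/\eps$. The latter bound shows that, for any positive sequence $(A_k)$,
\begin{equation}\label{rec}
A_{k+1}\le\delta_k^{-C\eps^2}A_k+\delta_k^{-C\eps}\ \text{ for all }k\quad\Longrightarrow\quad A_k\lesssim\delta_k^{-C'\eps}.
\end{equation}

\emph{Step 1: the function $\varphi$.} Let $h_k=\delta_k^a/j_k$ and $f_1=0$. Obtain $f_{k+1}$ from $f_k$ by Lemma \ref{step} on $\T^d$, with exponent $1/d$ and
\[
V=\T^{d-1},\qquad h=h_k,\qquad h'=h_{k+1},\qquad K_i=\lceil\delta_k^{-a}\rceil,\qquad\Lambda=\delta_k^{-C}.
\]
The numbers $A_k=N_{1/d}(S(V,f_k,h_k))/h_k$ satisfy
\[
A_{k+1}\lesssim A_k+j_k^3(\delta_k^a/h_{k+1})^{1-1/d}.
\]
So \eqref{rec} applies if $j_1$ is large.

Put $\varphi_{j_k}=f_{k+1}-f_k$, and $\varphi_j=0$ for all other $j$. These functions satisfy $(a)$ with $\eta_{j_k}=1/j_k$. In particular, $\varphi$ has Lipschitz constant $\lesssim1$. Let $X(t)=\{x\in\T^d:|x_1-\varphi(x')|\le t\}$. If $\delta_{k+2}<\delta\le\delta_{k+1}$, then $X(\delta^a)\subset S(V,f_k,3h_k)$. Hence $N_{1/d}(X(\delta^a))\lesssim\delta^{a-C\eps}$.

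We carry out this whole step with $\eps^2$ in place of $\eps$. This gives
\begin{equation}\label{X}
N_{1/d}(X(\delta^a))\lesssim\delta^{a-C\eps^2},\qquad0<\delta\le1 .
\end{equation}

\emph{Step 2: the function $\psi$.} We return to scales with ratio $1+\eps$, and choose a new large $j_1$. Slabs are now subsets of $\T^{2d}$, with base variable $(x,y')$. Let $V(t)=X(t)\times\T^{d-1}$, $h_k=\delta_k^{b_1}/j_k$ and $f_1=0$. Obtain $f_{k+1}$ from $f_k$ by Lemma \ref{step}, with exponent $\gamma$ and
\[
V=V(\delta_{k+1}^a),\qquad h=h_k,\qquad h'=h_{k+1},\qquad\Lambda=\delta_k^{-C}.
\]
Take $K_i=\lceil\delta_k^{-a}\rceil$ in the $d$ directions of $x$, and $K_i=\lceil\delta_k^{-b}\rceil$ in the $d-1$ directions of $y'$. Put
\[
A_k=\frac{N_\gamma(S(V(\delta_k^a),f_k,h_k))}{\delta_k^ah_k},\qquad W_k=S(V(2\delta_{k+1}^a),f_k,h_k).
\]
We have $V'\subset V(2\delta_{k+1}^a)$ and $h'/\prod K_i\le\delta_k^{D_0}$. So Lemma \ref{step} and \eqref{gamma} give
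\begin{equation}\label{s2}
\delta_{k+1}^ah_{k+1}A_{k+1}\lesssim\frac{h_{k+1}}{h_k}N_\gamma(W_k)+j_k^3\delta_k^{a+b_1}.
\end{equation}

To estimate $N_\gamma(W_k)$, we use Lemma \ref{local} with $m=d$, $\gamma_0=1/d$ and $M=\lceil j_k\delta_k^{-a}\rceil$. Since $a\ge b_1$,
\[
|\nabla_xf_k|\lesssim\sum_{i<k}\delta_i^{b_1-a}/j_i\le\delta_k^{b_1-a}.
\]
Thus moving $x$ by at most $1/M$ changes $f_k$ by $O(h_k)$, and it changes $x_1-\varphi(x')$ by $O(\delta_k^a/j_k)$. Hence $W_k^+\subset S(V(\delta_k^a),f_k,Ch_k)$. By Lemma \ref{local} and \eqref{X},
\[
N_\gamma(W_k)\lesssim M\,\delta_{k+1}^{a-C\eps^2}\,\delta_k^ah_kA_k\lesssim j_k\,\delta_{k+1}^{a-C\eps^2}h_kA_k .
\]
Inserting this in \eqref{s2}, we see that \eqref{rec} applies again if $j_1$ is large.

Put $\psi_{j_k}=f_{k+1}-f_k$, and $\psi_j=0$ for all other $j$. Then $(a)$ holds, with $\eta_j=1/j$ for the indices used in either step and $\eta_j=0$ otherwise. If $\delta_{k+2}<\delta\le\delta_{k+1}$, then $\Sigma(\delta)\subset S(V(\delta_k^a),f_k,3h_k)$. Therefore
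\[
N_\gamma(\Sigma(\delta))\lesssim\delta_k^{a+b_1}A_k\lesssim\delta^{a+b_1-C\eps}.\qedhere
\]
\end{proof}

\section{Theorem \ref{main} -- Second part}\label{second}

The inequalities \eqref{cond} are strict, and the $(C_q)$ property persists when $q$ increases. So we may assume that $q<\infty$. For $d=1$ the statement is then \cite[Theorem 2$(b)$]{NO}.

Let $d\ge2$ and $b\ge1/2$, so that $s<\infty$ and $D=D_0$. From now on, let $a,b$ be the parameters \eqref{ab} of the pair $(tr,ts)$, where $t>1$ is close to $1$. Then
\begin{equation}\label{room}
a>1,\qquad b>\tfrac13,\qquad\theta D_0>1,\qquad ra=sb<2+a+b .
\end{equation}
Fix $\eps\in(0,1)$ with $\min\{a+b_1,2\theta D_0\}>2+2\eps$. Apply Lemma \ref{surface} with this $\eps$ and with $\eta$ sufficiently small. Put $c=\min\{b,1\}$, so that $b-c=b_1-1$.

Our Zak transform will vanish on $d$ copies of the surface from Lemma \ref{surface}. A plain product of $d$ factors would be too small where the copies cross. The weights introduced below correct this.

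\subsection{The cut-off functions}
We work on $Q=[-\frac12,\frac12]^{2d}$. We write $f=O_j(t)$ at a point if $|\partial^\alpha f|\le C_\alpha t2^{j\wt\alpha}$ there for every $\alpha$. Such bounds multiply, and $f=O_j(1)$ implies $2^f=O_j(1)$.

Let $\varphi_{i,j}$ and $\psi_{i,j}$ be obtained from $\varphi_j$ and $\psi_j$ by interchanging $(x_1,y_1)$ with $(x_i,y_i)$. For $j\ge1$, put
\begin{gather*}
x_{i,j}=x_i-\sum_{k\le j}\varphi_{i,k},\qquad y_{i,j}=y_i-\sum_{k\le j}\psi_{i,k},\\
K_{i,j}=\{|x_{i,j}|\le2^{-ja}/4,\ |y_{i,j}|\le2^{-jb}/4\},\qquad\kappa_{i,j}=\kappa(2^{ja}x_{i,j},2^{jb}y_{i,j}).
\end{gather*}
Here $\kappa\in C_c^\infty((-\frac14,\frac14)^2)$ takes values in $[0,1]$ and equals $1$ near $[-2^{-b}/4,2^{-b}/4]^2$. Set $K_{i,0}=Q$. For small $\eta$, Lemma \ref{surface}$(a)$ gives the following.
\begin{itemize}
\item[(i)] For $j\ge2$, $\kappa_{i,j-1}=1$ near $K_{i,j}$. In particular, the sets $K_{i,j}$ decrease with $j$.
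\item[(ii)] On $K_{i,j}$ we have $x_{i,j}=O_j(2^{-ja})$ and $y_{i,j}=O_j(2^{-jb})$. Hence $\kappa_{i,j}=O_j(1)$.
\item[(iii)] $|K_{i,j}\cap K_{l,k}|\lesssim2^{-(j+k)(a+b)}$ for $i\ne l$ and $j,k\ge0$.
\end{itemize}
For (ii), note that $x_{i,j}$ does not depend on $y$, and that $\wt\alpha\ge b$ whenever $\alpha\ne0$. For (iii), note that the maps $(x_i,x_l)\mapsto(x_{i,j},x_{l,k})$ and, for fixed $x$, $(y_i,y_l)\mapsto(y_{i,j},y_{l,k})$ differ from the identity by maps with Lipschitz constant $O(\eta)$.

\subsection{The construction}
The Zak transform of $e^{-\pi t^2}$ is
\[
e^{-\pi x^2}\sum_{k\in\Z}e^{-\pi k^2}e^{2\pi\im k(y-\im x)}.
\]
The sum is a theta function of $y-\im x$, with simple zeros at $(x,y)\in(\frac12,\frac12)+\Z^2$ and no others. After translation by $(\frac12,\frac12)$, this Zak transform therefore equals $E(x,y)(y-\im x)$ on $[-\frac12,\frac12]^2$, where $E$ is smooth and has no zeros.

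Fix $j\ge0$. With all sums taken over $1\le k\le j$, define
\begin{gather*}
X_i=x_i-\sum\kappa_{i,k}\varphi_{i,k},\qquad Y_i=y_i-\sum\kappa_{i,k}\psi_{i,k},\\
\lambda_k=1-\prod_{i<l}(1-\kappa_{i,k}\kappa_{l,k}),\\
\ell=\sum\lambda_k,\qquad n_i=\sum\kappa_{i,k},\qquad m_i=\sum\kappa_{i,k}(1-\lambda_k).
\end{gather*}
Thus $n_i$ counts the scales at which a point is near the $i$-th surface, $m_i$ those at which it is near that surface only, and $\ell$ those at which it is near at least two. Put
\[
H_i=2^{bn_i-cm_i}Y_i-\im\,2^{an_i-m_i}X_i,\qquad Z_j=2^{-c\ell}\prod_{i=1}^dE(x_i,y_i)H_i .
\]
The function $H_i$ equals $y_i-\im x_i$ when $(x_i,y_i)$ is near the boundary of the square, and it is smooth and periodic in the other variables. The function $\ell$ is smooth and periodic. Hence $Z_j$, translated to $[0,1]^{2d}$, extends to a smooth quasi-periodic function. It is the Zak transform of a Schwartz function $g_j$, and $g_0$ is the Gaussian.

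Given $z\in Q$, let $J_i$ be the largest $k\le j$ with $z\in K_{i,k}$. Let $J\ge L$ be the two largest entries of the list $J_1,\dots,J_d$. By (i), near $z$ we have $\kappa_{i,k}=1$ for $k<J_i$ and $\kappa_{i,k}=0$ for $J_i<k\le j$. Likewise, $\lambda_k=1$ for $k<L$ and $\lambda_k=0$ for $L<k\le j$. In particular, near $z$,
\begin{equation}\label{XY}
X_i=x_{i,J_i}+(1-\kappa_{i,J_i})\varphi_{i,J_i},\qquad Y_i=y_{i,J_i}+(1-\kappa_{i,J_i})\psi_{i,J_i},
\end{equation}
except that $X_i=x_i$ and $Y_i=y_i$ if $J_i=0$. By (ii), at $z$ we have
\begin{equation}\label{sizes}
\begin{gathered}
n_i=J_i+O_j(1),\qquad\ell=L+O_j(1),\qquad m_i=(J_i-L)_++O_j(1),\\
X_i=O_j(2^{-aJ_i}),\qquad Y_i=O_j(2^{-bJ_i}).
\end{gathered}
\end{equation}
It follows that $H_i=O_j(1)$ and $Z_j=O_j(2^{-cL})$. In particular, the functions $Z_j$ are uniformly bounded.

\subsection{The time--frequency localisation}
For $j\ge1$, the difference $Z_j-Z_{j-1}$ vanishes near every point where $J<j$. We claim that where $J=j$,
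\begin{equation}\label{diff}
Z_j-Z_{j-1}=O_j(2^{-j+(1-c)L}).
\end{equation}
If $L=j$, both terms are $O_j(2^{-cj})$, and the claim follows.

If $L<j$, then $J_i=j$ for exactly one $i$, and near $z$ only the factor $H_i$ changes between levels $j-1$ and $j$. Both $n_i$ and $m_i$ increase by $\mu=\kappa_{i,j}$. In terms of the quantities at level $j-1$, the change in $H_i$ is
\begin{multline*}
2^{bn_i-cm_i}\big[(2^{(b-c)\mu}-1)Y_i-2^{(b-c)\mu}\mu\psi_{i,j}\big]\\
-\im\,2^{an_i-m_i}\big[(2^{(a-1)\mu}-1)X_i-2^{(a-1)\mu}\mu\varphi_{i,j}\big].
\end{multline*}
The first bracket is $O_j(2^{-jb_1})$, because either $b=c$ or $b=b_1$. The second is $O_j(2^{-ja})$. By \eqref{sizes}, the whole expression is
\[
O_j(2^{-j+cL})+O_j(2^{-j+L})=O_j(2^{-j+L}).
\]
The remaining factors of $Z_j$ are together $O_j(2^{-cL})$. This proves \eqref{diff}.

By \eqref{room}, $a+b>2(1-c)$. So \eqref{diff} and (iii) give
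\[
\|\partial^\alpha(Z_j-Z_{j-1})\|_{L^2(Q)}^2\lesssim2^{2j\wt\alpha}\sum_{L=0}^j2^{-2j+2(1-c)L-(j+L)(a+b)}\lesssim2^{j(2\wt\alpha-2-a-b)} .
\]
The Zak transform commutes with differentiation in $x$, while differentiation in $y_i$ multiplies the $k$-th term of its defining series by $2\pi\im k_i$. Hence $u_j=g_j-g_{j-1}$ satisfies
\[
\int|\xi|^R|\hat u_j|^2\lesssim2^{j(aR-2-a-b)},\qquad\int|t|^R|u_j|^2\lesssim2^{j(bR-2-a-b)}
\]
for all even integers $R\ge0$. By H\"older's inequality, the same holds for all real $R\ge0$. Take $R=r$ in the first estimate and $R=s$ in the second. By \eqref{room}, both bounds decay geometrically. So $g_j$ converges in $L^2$ to a function $g$ that satisfies \eqref{moments}. Its Zak transform is bounded, so $G(g)$ is a Bessel system.

\subsection{The $(C_q)$ property}
Let $Z$ denote $Zg$ translated to $Q$. By (iii), almost every $z$ lies in only finitely many of the sets $K_{i,k}$. Fix such a point, and take $j$ larger than all the indices $k$ that occur. Then $Z(z)=Z_j(z)$.

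Since $z\notin K_{i,J_i+1}$ and $\eta$ is small, \eqref{XY} gives
\[
2^{aJ_i}|X_i|+2^{bJ_i}|Y_i|\gtrsim1,\qquad i=1,\dots,d .
\]
Choose $i$ with $J_i=J$. By \eqref{sizes}, $|H_l|\gtrsim1$ for $l\ne i$. Since $c\le1$, we also have $|H_i|\gtrsim2^{L-J}+2^{bJ-c(J-L)}|Y_i|$. As $c\le\min\{1,b\}$, it follows that
\[
|Z(z)|\gtrsim2^{-J}+|Y_i| .
\]

Suppose that $|Z(z)|\le\delta$. Then $2^{-J}\lesssim\delta$ and $|Y_i|\lesssim\min\{\delta,2^{-bJ}\}\lesssim\delta^{b_1}$. By \eqref{XY} and Lemma \ref{surface}$(a)$,
\[
\Big|x_i-\sum_{k\ge1}\varphi_{i,k}\Big|\lesssim2^{-aJ}\lesssim\delta^a,\qquad\Big|y_i-\sum_{k\ge1}\psi_{i,k}\Big|\lesssim|Y_i|+2^{-b_1J}\lesssim\delta^{b_1}.
\]
So, up to a null set, $\{|Z|\le\delta\}$ is covered by $d$ copies of $\Sigma(C\delta)$ with permuted coordinates.

Let $\gamma'=\min\{\gamma,2\theta\}$, so that $\gamma'D_0>2+2\eps$. By \eqref{RT} and Lemma \ref{surface}$(b)$,
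\[
N_{2\theta}(\{|Z|\le\delta\})\lesssim N_\gamma(\Sigma(C\delta))^{\gamma'/\gamma}\lesssim\delta^{\gamma'D_0-\eps}\le\delta^{2+\eps}.
\]
By Lemma \ref{basic}$(b)$, $G(g)$ is an exact $(C_q)$-system. \qed

\section{Concluding remarks}\label{remarks}

\begin{remark}\label{tensor}
Since $q\ge2$, Minkowski's inequality shows that \eqref{Cq} is preserved by tensor products. So tensor powers of the generators in \cite{NO} give examples in every dimension whenever $(1/r,1/s)$ is above $\Gamma_q$. This covers the case $1/r+1/s\ge1$. It also shows that for $q=\infty$, condition \eqref{cond} is sufficient without any restriction on $r$ and $s$.
\end{remark}

\begin{remark}
In \cite{NO} the $(C_q)$ property is derived from the condition $|Z|^{-2}\in L^{q/(q-2)}$. This condition passes to almost every slice. So in no dimension can it produce examples on or below $\Gamma_q$. This is why restriction estimates enter our proof.
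\end{remark}

It is natural to ask whether \eqref{cond} is sufficient for all $r$, $s$ and $d$. The answer is no. For $d=2$ and $s=\infty$ we have $D=2a+3/2$, but a stronger inequality is necessary.

\begin{proposition}\label{fail}
Let $d=2$, $s=\infty$, $r>1$ and $2<q<\infty$. If $G(g)$ is an exact $(C_q)$-system and $g$ satisfies \eqref{moments}, then $\theta(2a+4/3)>1$.
\end{proposition}

\begin{proof}
We know that $a>1$. Since $b=0$, the estimate $\sum\|n_k\|_2^2<\infty$ in the proof of Lemma \ref{zero} remains valid if the supremum is taken over all $y$, so that $n_k$ is a function of $x_2$ alone. Fix $x_2$ outside a null set. Then $Z$ is continuous in $(x_1,y)$, and it is a trigonometric polynomial in $y$. For almost every $x_1$ this polynomial has a square integrable reciprocal on $\T^2$, and hence no zeros.

For such $x_1$, consider the winding number of $Z(x,\cdot)$ along loops homotopic to the $y_1$-circle. By quasi-periodicity, it increases by one when $x_1$ does. If for every $x_1$ some loop in this class avoided the zeros of $Z(x,\cdot)$, the winding number would extend to a locally constant function of $x_1$. This is impossible. So there is a point $x^0$ for which the zero set $Y$ of $Z(x^0,\cdot)$ meets every such loop.

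We claim that for every small $h$ there is a rectangle $R_h$ with sides $\lesssim h^{1/3}$ and area $\gtrsim h^{4/3}$ on which $|Z(x^0,\cdot)|\lesssim h$. If $\nabla_yZ(x^0,\cdot)$ vanishes at a point of $Y$, take a square of side $h^{1/2}$ there. Otherwise, $Y$ is locally the zero set of an analytic function on a regular analytic arc. It is then a finite disjoint union of points and analytic simple closed curves. One of these curves is non-contractible, since otherwise some loop in our class would avoid $Y$. A non-contractible simple closed curve on a flat torus has total curvature zero, so its curvature vanishes somewhere. An $h^{1/3}\times h$ rectangle tangent to the curve at that point proves the claim.

As in Lemma \ref{zero}$(b)$ and $(c)$, the mean of $\sup_y|F(x,y)-F(x^0,y)|$ over $|x-x^0|\le2^{-ja}$ is $\lesssim2^{-j}\eps_j$, where $(\eps_j)\in\ell^2$. Take $j$ large with $\eps_j\le j^{-1/2}$, and let $h=j^{-1/2}2^{-j}$. Lemma \ref{basic}$(a)$, applied to $\{|x-x^0|\le2^{-ja}\}\times R_h$, gives $(2^{-2ja}h^{4/3})^\theta\lesssim h$. If $\theta(2a+4/3)\le1$, this implies $j^{-1/(3a+2)}\lesssim j^{-1/2}$, which is false for large $j$.
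\end{proof}

\begin{remark}
For $d\ge2$, $q<\infty$ and $1/r+5/s<1$, the exact critical curve remains open. Section \ref{second} gives examples whenever $a>1$, $b>1/3$ and $\theta D_0>1$. Proposition \ref{fail} suggests that for large $s$ the answer depends on how flat a homologically non-trivial hypersurface in $\T^d$ must be at its flattest point.
\end{remark}

\begin{thebibliography}{99}

\bibitem{BCGP} J.~J. Benedetto, W. Czaja, P. Gadzi\'nski and A.~M. Powell, \emph{The Balian--Low theorem and regularity of Gabor systems}, J. Geom. Anal. \textbf{13} (2003), 239--254.

\bibitem{Bo} J. Bourgain, \emph{An improved estimate in the restricted isometry problem}, Geometric Aspects of Functional Analysis, Lecture Notes in Math. 2116, Springer, 2014, 65--70.

\bibitem{DJ} I. Daubechies and A.~J.~E.~M. Janssen, \emph{Two theorems on lattice expansions}, IEEE Trans. Inform. Theory \textbf{39} (1993), 3--6.

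\bibitem{Ga} S.~Z. Gautam, \emph{A critical-exponent Balian--Low theorem}, Math. Res. Lett. \textbf{15} (2008), 471--483.

\bibitem{Gr} K. Gr\"ochenig, \emph{Foundations of Time-Frequency Analysis}, Birkh\"auser, Boston, 2001.

\bibitem{HR} I. Haviv and O. Regev, \emph{The restricted isometry property of subsampled Fourier matrices}, arXiv:1507.01768.

\bibitem{HP} C. Heil and A.~M. Powell, \emph{Regularity for complete and minimal Gabor systems on a lattice}, Illinois J. Math. \textbf{53} (2009), 1077--1094.

\bibitem{LW} I. {\L}aba and H. Wang, \emph{Decoupling and near-optimal restriction estimates for Cantor sets}, Int. Math. Res. Not. IMRN (2018), 2944--2966.

\bibitem{NOl} S. Nitzan-Hahamov and A. Olevskii, \emph{Sparse exponential systems: completeness with estimates}, Israel J. Math. \textbf{158} (2007), 205--215.

\bibitem{NO} S. Nitzan and J.-F. Olsen, \emph{From exact systems to Riesz bases in the Balian--Low theorem}, J. Fourier Anal. Appl. \textbf{17} (2011), 567--603; arXiv:0906.2302.

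\bibitem{No} M. Northington V, \emph{Uncertainty principles for Fourier multipliers} (results joint with S. Nitzan and A.~M. Powell), arXiv:1907.08812.

\bibitem{NP} M. Northington V and J. Park, \emph{Balian--Low theorems in several variables}, arXiv:1807.03856.

\bibitem{RV} M. Rudelson and R. Vershynin, \emph{On sparse reconstruction from Fourier and Gaussian measurements}, Comm. Pure Appl. Math. \textbf{61} (2008), 1025--1045.

\bibitem{Te} F. Temur, \emph{A quantitative Balian--Low theorem for higher dimensions}, arXiv:1604.05067.

\end{thebibliography}

\end{document}
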